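\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\size}{size}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Counting distinct elements in optimal space\\ with high probability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distinct elements problem asks for a $(1+\eps)$-approximation to the number of different values in a stream over $\{1,\ldots,n\}$. B\l asiok showed that failure probability $\delta$ can be achieved with $\Oh(\frac{\lg\delta^{-1}}{\eps^2}+\lg n)$ bits, which is optimal. His proof, and the later one by Karayel, rest on tail bounds for unbounded functions along expander walks, on a composition of samplers, and on an analysis of balls and bins under limited independence.

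We give a short proof that needs none of these. It uses pairwise independent hashing, the inequalities of Markov and Chebyshev, and the textbook majority vote along a walk on a constant degree expander. One algorithm covers all values of the parameters. With one hash function made $4$-wise independent, it also gives B\l asiok's optimal bound $\Oh(\frac{\lg\lg n+\lg\delta^{-1}}{\eps^2}+\lg n)$ for \emph{strong tracking}.
\end{abstract}

\section{Introduction}

In the distinct elements problem an algorithm reads a sequence $x^{(1)},\ldots,x^{(T)}\in\{1,\ldots,n\}$ once, and has to estimate how many different values occur in it. The relative error should be at most $\eps$, except with probability $\delta$. The resource to be minimized is memory, including any random bits that the algorithm retains.

The subject began with Flajolet and Martin \cite{FM83}. Building on \cite{AMS96,BJK02}, Kane, Nelson and Woodruff \cite{KNW10} reached $\Oh(\eps^{-2}+\lg n)$ bits for constant $\delta$. Taking a median of independent copies multiplies this by $\lg\delta^{-1}$. B\l asiok \cite{Bla18} proved that only the first term has to be multiplied, which matches the lower bounds of \cite{AMS96,JW13}.

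His proof has two hard parts. The first is the estimator, inherited from \cite{BJK02,KNW10}. It throws sampled elements into bins and counts the non-empty ones, and its analysis calls for hash functions whose independence grows with $1/\eps$. The second is the memory bound. The space taken by one copy is a random variable, and copies run on correlated seeds have to be small on average with very high probability. For this he proves a tail bound for unbounded functions along a walk on an expander of large degree. He then composes the walk with an extractor-based sampler and a further subsampling step.

The simplest earlier proof that we know of is due to Karayel \cite{Kar23}. He dispenses with the extractor and with the separate constant factor estimator, and his sketches can be merged. Both hard parts remain, however. He keeps the balls and bins, strengthens the tail bound for unbounded functions, and nests one expander walk inside another.

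\paragraph{Continuous monitoring.}
An algorithm provides \emph{strong tracking} if, with probability $1-\delta$, its estimates after all the updates are simultaneously accurate. B\l asiok showed that the price of this guarantee is an additional $\Theta(\eps^{-2}\lg\lg n)$ bits. For the upper bound he approximates the number of non-empty bins by a low degree polynomial, and studies a pseudorandom version of its Doob martingale.

\paragraph{Our contribution.}
We give a new proof of the $\Oh(\eps^{-2}\lg\delta^{-1}+\lg n)$ bound (Theorem~\ref{thm:main}) in which neither hard part arises. It is contained in Sections~\ref{sec:constant} and~\ref{sec:accuracy}, and quotes only the two textbook facts in Section~\ref{sec:notation}. The three proofs compare as follows.

\begin{center}\small
\begin{tabular}{l|lll}
 & \cite{Bla18} & \cite{Kar23} & this paper\\ \hline
estimator & balls and bins & balls and bins & telescoping sum\\
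independence of hashing & $\mathrm{polylog}(1/\eps)$ & $\Theta(\lg(1/\eps))$ & $2$\\
functions averaged on a walk & unbounded & unbounded & $\{0,1\}$-valued\\
degree of the expanders & growing & growing & constant\\
samplers composed & three & two & none\\
separate parameter ranges & $\eps$ versus $n$ & $\delta$ versus $n$ & none
\end{tabular}
\end{center}

Section~\ref{sec:tracking} derives the upper bound for strong tracking from the same algorithm. The algorithm is explicit, and the space bounds include its working memory. As in \cite{Bla18}, the theorems concern space. Our update time is polynomial in the space bound, whereas \cite{Bla18} reports $\mathrm{poly}(\lg n,\lg\delta^{-1})$. We do not provide the merge operation of \cite{Kar23}, and we do not revisit the lower bounds.

\section{Notation}\label{sec:notation}

We write $[n]=\{1,\ldots,n\}$, $\lg=\log_2$ and $\nu=\lceil\lg n\rceil$, and we assume $n\ge2$, $0<\eps<1$ and $0<\delta\le\frac12$. The stream is non-empty and fixed in advance. For $t\in[T]$ let $S^{(t)}=\{x^{(1)},\ldots,x^{(t)}\}$ and $F^{(t)}=|S^{(t)}|$. For binary strings, $uy$ is concatenation and $|u|$ is length. A random function is \emph{$q$-wise independent} if its values at any $q$ distinct points are independent and uniform.

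\begin{fact}[\cite{WC81}]\label{fact:hash}
For $q\in\{2,4\}$ and a domain of at most $2^L$ points, there is a $q$-wise independent function into $\{0,1\}^L$ that is specified by a uniform seed of $\Oh(L)$ bits and can be evaluated in space $\Oh(L)$.
\end{fact}

\begin{fact}[{\cite{Gil98}, \cite[Theorem 4.22, Corollary 4.41]{Vad12}}]\label{fact:walk}
For every $m$ and $0<\eta\le\frac12$ there is $w=\Oh(\lg\eta^{-1})$ and a way to generate seeds $z_1,\ldots,z_w\in\{0,1\}^m$ from $m+\Oh(w)$ uniform bits, such that for every fixed set containing at most a quarter of $\{0,1\}^m$,
\[
\P(\text{at least half of the $z_i$ belong to the set})\le\eta .
\]
Each $z_i$ can be computed from those bits in space $\Oh(m+w)$.
\end{fact}

The $z_i$ are the vertices of a random walk on a constant degree expander, for instance a fixed power of the graph in \cite{GG81}. Both constructions run in polynomial time.

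\section{Overview of our approach}

We keep the outer plan of \cite{Bla18}, which extends that of \cite{KNW10}. A single constant factor estimate is shared by $\Oh(\lg\delta^{-1})$ copies of an accurate estimator. The copies take their seeds from an expander walk, and we output their median. What changes is that each copy has a fixed number of bits at its disposal, whatever its seed. The walk is then needed only to ensure that most copies answer correctly.

\subsection{Constant factor approximation}

\begin{theorem}\label{thm:rough}
Using $\Oh(\lg n+\lg\delta^{-1})$ bits, one can maintain a non-decreasing integer $\ell^{(t)}\in\{0,\ldots,\nu+2\}$ such that, with probability at least $1-\delta$, we have $F^{(t)}/8\le 2^{\ell^{(t)}}\le 8F^{(t)}$ for all $t$.
\end{theorem}

The classical estimator \cite{FM83,AMS96} remembers the largest number of leading zeros in a hash value, at a cost of $\lg\lg n$ bits per hash function. We remember one bit, which says whether $\ell$ leading zeros have been seen since $\ell$ last changed. Forgetting the earlier elements is harmless, because by the time the count doubles, half of the elements are new.

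\subsection{High accuracy regime}

The main theorem of \cite{Bla18} is the following.

\begin{theorem}\label{thm:main}
There is a streaming algorithm using $\Oh(\frac{\lg\delta^{-1}}{\eps^2}+\lg n)$ bits whose output $\hat F$ satisfies $|\hat F-F^{(T)}|\le\eps F^{(T)}$ with probability at least $1-\delta$.
\end{theorem}

Let $K\approx\eps^{-2}$, and suppose first that we know the count $F$ to be about $K2^s$. Hash the elements into $K2^s$ cells. The number of occupied cells can be estimated by watching $K$ of them, but collisions make it smaller than $F$. We estimate the shortfall as well. Split every cell in four, again and again, and write $F$ as a telescoping sum of the gains in the number of occupied cells. By pairwise independence the $j$-th gain is $\Oh(F4^{-j})$ on average, so we can afford to sample it $2^j$ times more sparsely. The variance and the memory then both form geometric series.

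This is the principle of multilevel Monte Carlo estimation \cite{Hei01,Gil08}. Estimating the size of a set from sampled nodes of a tree over its hashed keys also appears, in a different setting, in work of Uzna\'nski \cite[Section 3]{Uzn26}.

Since the final value of $s$ is unknown, a copy keeps a sketch for every value that is still possible. A sketch that is $i$ levels ahead of the current estimate has expected size $\Oh(K2^{-i/2})$. We give it $\Theta(K2^{-i/4})$ bits and ignore whatever does not fit. These allowances sum to $\Oh(K)$. Many sketches may be damaged along the way, but only one is read at the end. Its probabilities of overflowing at the successive levels form another geometric series, so there is no loss of a factor $\lg n$ from a union bound over scales.

\subsection{Strong tracking}

\begin{theorem}\label{thm:tracking}
There is a streaming algorithm using $\Oh(\frac{\lg\lg n+\lg\delta^{-1}}{\eps^2}+\lg n)$ bits whose outputs satisfy $|\hat F^{(t)}-F^{(t)}|\le\eps F^{(t)}$ for all $t$ simultaneously, with probability at least $1-\delta$.
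\end{theorem}

Our estimate is linear in the sampling indicators, so its error evolves as a sum of four random walks. One maximal inequality controls them. We prove it by the classical device of bounding the smaller of two adjacent increments \cite[Section 12]{Bil68}. For walks with $4$-wise independent steps, such inequalities were obtained in \cite{Bla18} and generalized by Narayanan \cite{Nar18}.

\section{Constant factor approximation}\label{sec:constant}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Apply Fact~\ref{fact:walk} with $\eta=\delta/(2\nu+2)$ to the seeds of a pairwise independent function $f:[n]\to\{0,1\}^{\nu+2}$, obtaining $f_1,\ldots,f_w$. Keep a counter $\ell$ and bits $b_1,\ldots,b_w$, all initially zero. When $x$ arrives:
\begin{enumerate}
\item set $b_i=1$ for every $i$ such that $f_i(x)$ begins with $\ell$ zeros;
\item if more than half of the bits are $1$ and $\ell<\nu+2$, increase $\ell$ by one and clear all the bits.
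\end{enumerate}
This takes $\Oh(\lg n+w)=\Oh(\lg n+\lg\delta^{-1})$ bits.

Let $A_r$ consist of the first $2^r$ distinct elements of the stream, or all of them if there are fewer. For $0\le r\le\nu$ consider two events concerning a single function $f$:
\begin{itemize}
\item[(a$_r$)] some $x\in A_r$ has $f(x)$ beginning with $r+2$ zeros;
\item[(b$_r$)] no $x\in A_{r+1}\setminus A_r$ has $f(x)$ beginning with $r-2$ zeros. We consider this event only if $r\ge2$ and $|A_{r+1}|=2^{r+1}$.
\end{itemize}
Each has probability at most $\frac14$. For (a$_r$) this is a union bound. For (b$_r$) it is Chebyshev's inequality, since the number of such $x$ has mean $4$ and variance at most $4$. So with probability at least $1-\delta$, each of these events holds for fewer than half of the $f_i$. Assume that this is the case.

As long as $F^{(t)}\le2^r$, the bit $b_i$ can be set while $\ell=r+2$ only if (a$_r$) holds for $f_i$. Hence $\ell^{(t)}\le r+2$. Taking $r=\lceil\lg F^{(t)}\rceil$ gives $2^{\ell^{(t)}}\le8F^{(t)}$.

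For the other direction, let $\tau_r$ be the first time with $F^{(\tau_r)}=2^r$. We claim that $\ell^{(\tau_r)}\ge r-2$ whenever $\tau_r$ exists. This is trivial for $r\le2$. If it holds for some $r\ge 2$ and fails for $r+1$, then $\ell$ stays at $r-2$ during the updates $\tau_r+1,\ldots,\tau_{r+1}$, and no bit is cleared. All of $A_{r+1}\setminus A_r$ arrives in this period, so $b_i$ gets set unless (b$_r$) holds for $f_i$. Thus more than half of the bits get set and $\ell$ increases, a contradiction. Taking $r=\lfloor\lg F^{(t)}\rfloor$ gives $2^{\ell^{(t)}}\ge F^{(t)}/8$.
\end{proof}

\section{High accuracy regime}\label{sec:accuracy}

We first define the sketch and state its two properties. We then deduce Theorem~\ref{thm:main}, and finally verify the properties.

\subsection{The sketch}

Let $K=2^k$ and $L=k+3\nu+2$. A \emph{seed} specifies two pairwise independent functions into $\{0,1\}^L$, independent of each other: $h$ is defined on $[n]$, and $g$ on binary strings of length less than $L$. By Fact~\ref{fact:hash} a seed has $\Oh(L)$ bits. Fix a \emph{level} $s\in\{0,\ldots,\nu+2\}$ and a set $S\subseteq[n]$ with $F$ elements.

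\begin{definition}[cells]
For $0\le j\le\nu$, a \emph{cell of depth $j$} is a binary string $v$ of length $k+s+2j$. It is \emph{occupied} if it is a prefix of $h(x)$ for some $x\in S$. If $j<\nu$, its \emph{children} are the four cells $vb$ with $b\in\{0,1\}^2$, and we write
\[
v=uy,\qquad |u|=k+j,\quad |y|=s+j .
\]
We call $u$ the \emph{column} of $v$, and say that $v$ is \emph{watched} if $y$ is a prefix of $g(u)$.
\end{definition}

A column of length $k+j$ thus has $2^{s+j}$ cells. Exactly one of them, a uniformly random one, is watched. The column therefore serves as a short name for that cell.

\begin{definition}[sketch and estimate]
The \emph{sketch} is the set of strings
\[
D_s(S)=\{ub:\ b\in\{0,1\}^2,\ \text{$vb$ is occupied, where $v$ is the watched cell of column $u$}\}.
\]
A cell $v$ of depth $j<\nu$ with $c$ occupied children has \emph{weight} $a(v)=c$ if $j=0$, and $a(v)=\max(c-1,0)$ if $j\ge1$. The \emph{estimate} is
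\[
\hat F_s(S)=\sum_{j=0}^{\nu-1}2^{s+j}\sum_{v\text{ watched, of depth }j}a(v).
\]
\end{definition}

The sketch is the union of the sets $D_s(\{x\})$ over $x\in S$, each of which consists of at most $\nu$ strings computable from $x$ and the seed. Given $s$, the estimate can be read off the sketch: for the watched cell of column $u$ we have $j=|u|-k$, and $c$ is the number of strings $ub$ present.

For a set $D$ of strings, let $\size(D)$ be the number of nodes in its trie, that is, the number of distinct prefixes of its members. This can only grow when strings are added. We store $D$ in $3\size(D)$ bits in a standard way (cf.\ \cite{Jac89}). We list the nodes in preorder, and record for each whether it has a $0$-child, whether it has a $1$-child, and whether it belongs to $D$. The code can be padded with zeros without ambiguity.

\begin{lemma}\label{lem:size}
If $F\le8K2^r$, then $\E\size(D_s(S))\le32K\,2^{-(s-r)/2}$.
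\end{lemma}

\begin{lemma}\label{lem:accuracy}
If $K(2^s-1)\le8F$, then $\P\big(|\hat F_s(S)-F|>\eps F\big)\le\frac{37}{\eps^2K}$.
\end{lemma}

The hypothesis of Lemma~\ref{lem:accuracy} always holds for $s=0$, so small counts will need no special treatment.

\subsection{The algorithm}\label{sec:algorithm}

Let $K$ be the least power of two with $K\ge300/\eps^2$, and put $B_i=\lfloor2000K\,2^{-i/4}\rfloor$ for $i\ge0$. Note that $\sum_{i\ge0}2^{-i/4}<7$.

Run the algorithm of Theorem~\ref{thm:rough} with failure probability $\delta/2$, and call $s^{(t)}=\max(0,\ell^{(t)}-k)$ the \emph{current level}. If this run is successful, then for all $t$
\begin{equation}\label{eq:level}
F^{(t)}\le8K2^{s^{(t)}}\qquad\text{and}\qquad K\big(2^{s^{(t)}}-1\big)\le8F^{(t)} .
\end{equation}

With fresh random bits, generate $w$ seeds by Fact~\ref{fact:walk} with $\eta=\delta/2$. Each seed drives one \emph{copy}. A copy has a \emph{table}, an initially empty set of strings, for each level from the current one up to $\nu+2$. When $x^{(t)}$ arrives we first update the current level. Then every copy does the following:
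\begin{enumerate}
\item it discards the tables of levels below $s^{(t)}$;
\item for each remaining level $s$, it inserts the strings of $D_s(\{x^{(t)}\})$ into table $s$, but \emph{refuses} any string that would make the size of that table exceed $B_{s-s^{(t)}}$.
\end{enumerate}
The answer of a copy is the estimate read off its table of the current level. The algorithm outputs the median of the $w$ answers.

\begin{lemma}\label{lem:intact}
Fix a time $t$ and a run of the algorithm of Theorem~\ref{thm:rough} satisfying \eqref{eq:level}. Let $s=s^{(t)}$. For a copy with a uniformly random seed, the probability that table $s$ refuses some string during the first $t$ updates is at most $\frac18$.
\end{lemma}

\begin{proof}
For each value $r\le s$ that the current level takes in these updates, let $t_r\le t$ be the last time at which it does so. These times do not depend on the seed. A refusal while the current level is $r$ implies $\size(D_s(S^{(t_r)}))>B_{s-r}$, because size is monotone. By \eqref{eq:level} we have $F^{(t_r)}\le8K2^r$. Lemma~\ref{lem:size} and Markov's inequality bound the total probability by
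\[
\sum_{r\le s}\frac{32K\,2^{-(s-r)/2}}{2000K\,2^{-(s-r)/4}}\le\frac{32\cdot7}{2000}<\frac18. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} Condition on any successful run of the algorithm of Theorem~\ref{thm:rough}, and let $s=s^{(T)}$. The final answer of a copy is now a function of its seed alone. If table $s$ refused nothing, it equals $D_s(S^{(T)})$. By Lemmas~\ref{lem:intact} and~\ref{lem:accuracy}, the fraction of seeds whose answer errs by more than $\eps F^{(T)}$ is at most $\frac18+\frac{37}{300}<\frac14$. By Fact~\ref{fact:walk}, except with probability $\delta/2$, fewer than half of the copies have such a seed, and then the median is accurate. The total failure probability is at most $\delta$.

\emph{Space.} A copy stores the table that is $i$ levels above the current one in a slot of exactly $3B_i$ bits. When the current level rises, the surviving tables move to slots that are at least as large. The positions of the slots can be computed, so a copy stores no pointers or level numbers, and it occupies at most $\sum_i3B_i=\Oh(K)$ bits. Seeds are regenerated when needed from $\Oh(L+w)$ stored bits.

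A scan of an encoded trie needs only $\Oh(1)$ bits for each node on the current path. Insertions and estimates therefore take $\Oh(K+L)$ bits of scratch space, which all copies share. The median is found by comparing answers two at a time and recomputing them as needed. Together with Theorem~\ref{thm:rough}, the total is
\[
\Oh(wK+L+\lg n+\lg\delta^{-1})=\Oh\Big(\frac{\lg\delta^{-1}}{\eps^2}+\lg n\Big). \qedhere
\]
\end{proof}

\subsection{Size and accuracy of the sketch}\label{sec:analysis}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
An element contributes a string of length $i=k+j+2$ exactly when its cell of depth $j$ is watched. This has probability $2^{-s-j}=4K2^{-s-i}$. So for every $i$, the expected number of strings of length at least $i$ is at most $Q2^{-i}$, where $Q=8KF2^{-s}\le64K^22^{r-s}$. The number of prefixes of length $i$ is at most the number of such strings, and also at most $2^i$. Splitting the sum according to whether $2^i\le\sqrt Q$, we get
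\[
\E\size(D_s(S))\le\sum_{i\ge0}\min\big(2^i,\,Q2^{-i}\big)\le4\sqrt Q\le32K\,2^{-(s-r)/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:accuracy}]
Let $N_j\le F$ be the number of occupied cells of depth $j$. The difference $F-N_j$ is at most the number of pairs of elements that share such a cell. By pairwise independence of $h$,
\begin{equation}\label{eq:collisions}
\E(F-N_j)\le\frac{F^2}{2K\,2^s4^j},\qquad\text{and in particular}\qquad\P(N_\nu\ne F)\le\frac1{2K}.
\end{equation}
The weights sum to $N_1$ at depth $0$, and to $N_{j+1}-N_j$ at depth $j\ge1$. So their total is $N_\nu$.

For a cell $v$ of depth $j<\nu$, put $Z_v=2^{s+j}\mathbf 1[v\text{ is watched}]-1$. This variable has mean zero and variance $\sigma_v^2=2^{s+j}-1$, and
\begin{equation}\label{eq:error}
\hat F_s(S)-N_\nu=\sum_va(v)Z_v .
\end{equation}
The weights depend only on $h$, and the $Z_v$ only on $g$. For cells in different columns, $Z_v$ and $Z_{v'}$ are independent. Two different cells of one column are never both watched, so for them $\E Z_vZ_{v'}=-1$. As $0\le a(v)\le4$, it follows that for every $h$
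\[
\E_g\big(\hat F_s(S)-N_\nu\big)^2\le\sum_va(v)^2\sigma_v^2\le4W,\qquad\text{where } W=\sum_va(v)\sigma_v^2 .
\]
Grouping the cells by depth, and using the hypothesis and \eqref{eq:collisions}, we obtain
\begin{equation}\label{eq:W}
\E W\le(2^s-1)F+\sum_{j=1}^{\nu-1}2^{s+j}\,\E(F-N_j)\le\frac{8F^2}K+\frac{F^2}{2K}\sum_{j\ge1}2^{-j}\le\frac{9F^2}K .
\end{equation}
By Chebyshev's inequality, $\P(|\hat F_s(S)-N_\nu|>\eps F)\le36/(\eps^2K)$. Adding $\P(N_\nu\ne F)$ gives the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Strong tracking}\label{sec:tracking}

From now on $g$ is $4$-wise independent. Seeds still have $\Oh(L)$ bits, and everything above remains valid. We need a version of Lemma~\ref{lem:accuracy} that is uniform in time.

\begin{lemma}\label{lem:uniform}
If $K(2^s-1)\le8F^{(t)}$, then
\[
\P\Big(\max_{t'\le t}\big|\hat F_s(S^{(t')})-F^{(t')}\big|>\frac{\eps F^{(t)}}2\Big)\le\frac{15000}{\eps^2K}.
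\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tracking}]
Use the algorithm of Section~\ref{sec:algorithm}, with $K$ the least power of two such that $K\ge120000/\eps^2$, and with $\eta=\delta/(4\nu+6)$. Then $w=\Oh(\lg\lg n+\lg\delta^{-1})$, which gives the space bound.

Condition on any successful run of the algorithm of Theorem~\ref{thm:rough}. Divide time into maximal intervals on which both $s^{(t)}$ and $\lfloor\lg F^{(t)}\rfloor$ are constant. Both quantities are non-decreasing, so there are at most $2\nu+3$ intervals. Consider one of them, with last time $t$. Every time $t'$ in it has $F^{(t')}>F^{(t)}/2$. By Lemmas~\ref{lem:intact} and~\ref{lem:uniform}, all but a fraction $\frac18+\frac18$ of the seeds give relative error at most $\eps$ throughout the interval. By Fact~\ref{fact:walk} so does the median, except with probability $\eta$. The total failure probability is at most $\delta/2+(2\nu+3)\eta=\delta$.
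\end{proof}

\subsection{A maximal inequality for watched cells}

It remains to prove Lemma~\ref{lem:uniform}. For a fixed set $A$ of cells of depth less than $\nu$, write $Z(A)=\sum_{v\in A}Z_v$ and $V(A)=\sum_{v\in A}\sigma_v^2$. The covariances computed in Section~\ref{sec:analysis} give $\E Z(A)^2\le V(A)$.

\begin{lemma}\label{lem:mixed}
If $A$ and $A'$ are disjoint, then $\E\big[Z(A)^2Z(A')^2\big]\le8V(A)V(A')$.
\end{lemma}

\begin{proof}
Let $A_u$ and $A'_u$ be the parts of the two sets in column $u$, and put $\alpha_u=Z(A_u)$ and $\beta_u=Z(A'_u)$. The pairs $(\alpha_u,\beta_u)$ are $4$-wise independent and have mean zero. So the expectation equals
\[
\sum_u\E[\alpha_u^2\beta_u^2]+\sum_{u\ne u'}\Big(\E[\alpha_u^2]\E[\beta_{u'}^2]+2\E[\alpha_u\beta_u]\E[\alpha_{u'}\beta_{u'}]\Big).
\]
By Cauchy--Schwarz, $\sum_u|\E\alpha_u\beta_u|\le\sqrt{V(A)V(A')}$, so the second sum is at most $3V(A)V(A')$.

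For the first sum, take a column with $R$ cells, and let $c=|A_u|$ and $d=|A'_u|$. Its term vanishes unless $c,d\ge1$, in which case $R\ge c+d\ge2$. Distinguishing whether the watched cell lies in $A_u$, in $A'_u$ or in neither, we get
\[
\E[\alpha_u^2\beta_u^2]\le\frac cR(Rd)^2+\frac dR(Rc)^2+(cd)^2\le\frac54cdR^2\le5cd(R-1)^2=5V(A_u)V(A'_u).
\]
So the first sum is at most $5V(A)V(A')$.
\end{proof}

\begin{lemma}\label{lem:maximal}
Let $v_1,\ldots,v_m$ be distinct cells of depth less than $\nu$, and let $Y_i=Z_{v_1}+\dots+Z_{v_i}$. Then $\E\max_{0\le i\le m}Y_i^2\le100\,V(\{v_1,\ldots,v_m\})$.
\end{lemma}

\begin{proof}
For $0\le p\le i\le q\le m$, put $V_{p,q}=V(\{v_{p+1},\ldots,v_q\})$ and
\[
\mu_{p,q}(i)=\min\big(|Y_i-Y_p|,\,|Y_q-Y_i|\big),\qquad M_{p,q}=\max_{p\le i\le q}\mu_{p,q}(i).
\]
Lemma~\ref{lem:mixed} gives $\E\mu_{p,q}(i)^4\le8V_{p,i}V_{i,q}\le2V_{p,q}^2$. We show by induction on $q-p$ that $\|M_{p,q}\|_4\le9\sqrt{V_{p,q}}$, where $\|X\|_4=(\E X^4)^{1/4}$.

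If $q-p\le1$, then $M_{p,q}=0$. Otherwise let $i>p$ be least with $V_{p,i}\ge V_{p,q}/2$, so that both $V_{p,i-1}$ and $V_{i,q}$ are at most $V_{p,q}/2$. Each of $Y_p,\ldots,Y_q$ is within $\max(M_{p,i-1},M_{i,q})$ of one of $Y_p,Y_{i-1},Y_i,Y_q$. Therefore
\[
M_{p,q}\le\max(M_{p,i-1},M_{i,q})+\max\big(\mu_{p,q}(i-1),\mu_{p,q}(i)\big).
\]
Bounding the fourth power of each maximum by the sum of the two fourth powers, we get
\[
\|M_{p,q}\|_4\le\big(2\cdot9^4V_{p,q}^2/4\big)^{1/4}+\big(4V_{p,q}^2\big)^{1/4}=\big(9\cdot2^{-1/4}+\sqrt2\big)\sqrt{V_{p,q}}\le9\sqrt{V_{p,q}} .
\]
Finally, $\max_i|Y_i|\le M_{0,m}+|Y_m|$, and the right side has $L^2$ norm at most $(9+1)\sqrt{V_{0,m}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Fix $h$. For $i=1,\ldots,4$, let $A_i^{(t')}$ be the set of cells whose weight at time $t'$ is at least $i$. By \eqref{eq:error},
\[
\hat F_s(S^{(t')})-N_\nu^{(t')}=\sum_{i=1}^4Z\big(A_i^{(t')}\big).
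\]
Weights never decrease and do not depend on $g$. If we list the cells of $A_i^{(t)}$ in order of entry, each $Z(A_i^{(t')})$ is therefore one of the partial sums in Lemma~\ref{lem:maximal}. Hence
\[
\E_g\max_{t'\le t}\big(\hat F_s(S^{(t')})-N_\nu^{(t')}\big)^2\le400\sum_{i=1}^4V\big(A_i^{(t)}\big)=400\,W,
\]
where $W$ is taken for $S=S^{(t)}$. By \eqref{eq:W} and Markov's inequality, this maximum exceeds $(\eps F^{(t)}/2)^2$ with probability at most $14400/(\eps^2K)$ over $h$ and $g$. By \eqref{eq:collisions}, except with probability $1/(2K)$, no two elements of $S^{(t)}$ share a cell of depth $\nu$. In that case $N_\nu^{(t')}=F^{(t')}$ for all $t'\le t$, and the lemma follows.
\end{proof}

\end{document}
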